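\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}

\title{The Implicit Graph Conjecture Fails by a First-Moment Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Implicit Graph Conjecture predicted that, in a hereditary family with
$2^{O(n\log n)}$ graphs on $n$ vertices, adjacency can always be read from
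vertex codes of $O(\log n)$ bits. Hatami and Hatami disproved it by finding,
for each $\delta>0$, such a family that needs $\Omega(n^{1/2-\delta})$ bits.

We give a simpler proof of their theorem. All our hard graphs on $n$ vertices
are subgraphs of one random graph, and their small subgraphs are counted by the
binomial theorem, with no analysis of their structure. The proof gives a single
family that needs $\Omega(\sqrt n)$ bits, and a change of edge density raises
this to $\Omega(\sqrt n\log n)$.
\end{abstract}

\section{Introduction}

Implicit representations, introduced by Muller~\cite{Mul88} and by Kannan, Naor,
and Rudich~\cite{KNR92}, store a graph by distributing short codes among its
vertices. A \emph{$w$-bit decoder} is a function
$D:\{0,1\}^w\times\{0,1\}^w\to\{0,1\}$. It \emph{represents} a graph $G$ on
$[n]=\{1,\ldots,n\}$ if there are codes $c_1,\ldots,c_n\in\{0,1\}^w$ such that,
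for all $i\ne j$,
\[
ij\in E(G)\iff D(c_i,c_j)=1.
\]
For a graph family $\cF$, write $\cF_n$ for the set of its members with vertex
set $[n]$. An \emph{implicit representation} of $\cF$ with code-length $w(n)$
provides, for each $n$, one $w(n)$-bit decoder that represents every graph in
$\cF_n$. It is \emph{efficient} if $w(n)=O(\log n)$. We allow the decoder to
depend on $n$ arbitrarily, which only strengthens a lower bound.

\begin{example}
An interval graph on $n$ vertices can be drawn with all endpoints in $[2n]$.
Using the two endpoints as the code of a vertex gives an efficient implicit
representation of interval graphs.
\end{example}

Once the decoder is fixed, the codes determine the graph, so a $w$-bit decoder
represents at most $2^{nw}$ graphs on $[n]$. An efficient implicit
representation therefore forces $|\cF_n|\le 2^{O(n\log n)}$, in which case $\cF$
is said to have at most \emph{factorial speed}.

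Let $F$ and $G$ be graphs on $[k]$ and $[n]$. We call $F$ a \emph{subgraph} of
$G$ if some injection $[k]\to[n]$ maps edges to edges, and an \emph{induced
subgraph} if some such injection also maps non-edges to non-edges. A
\emph{spanning subgraph} of $G$ is a graph on $[n]$ whose edge set is contained
in $E(G)$. A family is \emph{hereditary} if it contains all induced subgraphs of
its members. The following was asked in~\cite{KNR92} and conjectured by
Spinrad~\cite{Spi03}.

\begin{conjecture}[Implicit Graph Conjecture]
If $\cF$ is hereditary and $|\cF_n|\le 2^{O(n\log n)}$, then $\cF$ has an
implicit representation with code-length $O(\log n)$.
\end{conjecture}

Hatami and Hatami~\cite{HH22} refuted the conjecture: for every $\delta>0$, some
hereditary family of at most factorial speed needs codes of length
$\Omega(n^{1/2-\delta})$. Bonnet, Duron, Sylvester, Zamaraev, and Zhukovskii
adapted their method to families closed under all
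subgraphs~\cite{BDSZZ24a,BDSZZ24b}, where the lower bounds at factorial speed
are polylogarithmic. We know of no earlier improvement on the bound
of~\cite{HH22}; see~\cite{SZZ26} for a recent account.

We give a simpler, self-contained proof of the theorem of Hatami and Hatami, in
a form that covers all $\delta>0$ at once.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a hereditary graph family $\cF$ of at most factorial speed such that
every implicit representation of $\cF$ has code-length $w(n)>\sqrt n/3$ for all
$n\ge 9$.
\end{theorem}

\paragraph{Proof overview.}
The outer plan is that of~\cite{HH22}. For each $n$, choose $2^{O(\sqrt n)}$
graphs on $[n]$ that have no common decoder with short codes, and take all their
induced subgraphs. A subgraph on $k>\sqrt n$ vertices can be specified in
$O(k\log k)$ bits by saying where it was taken from. The difficulty lies in the
subgraphs on $k\le\sqrt n$ vertices.

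Hatami and Hatami handle these through their structure. They prove that the
small subgraphs of a random sparse bipartite graph are $O(1/\delta)$-degenerate,
count the degenerate graphs, and then count the graphs that pass this test in
order to choose among them.

We avoid these steps by choosing all the graphs on $[n]$ inside one \emph{host}
$H_n$, a random graph of density $n^{-1/2}$. The host has $2^{\Theta(n^{3/2})}$
spanning subgraphs, which is enough to choose from, and the choice cannot create
a subgraph that is absent from the host. It then suffices to bound the
\emph{expected number} of small graphs that occur in the hosts. A $k$-vertex
graph $F$ with $e(F)$ edges occurs in some $H_n$ with $n\ge k^2$ with
probability at most $k^{2k+4}k^{-e(F)}$, and the binomial theorem sums this over
all $F$.

\section{Preliminary lemmas}

The first lemma supplies the hosts.

\begin{lemma}\label{lem:hosts}
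There are graphs $H_n$ on $[n]$, for $n\ge 9$, with
$e(H_n)=\lfloor\binom n2/\sqrt n\rfloor$ and the following property. For every
$k\ge1$, the set $\cA_k$ of graphs on $[k]$ that are subgraphs of some $H_n$
with $n\ge k^2$ satisfies $|\cA_k|\le 4^k k^{2k+4}$.
\end{lemma}

\begin{proof}
Choose each $H_n$ independently and uniformly among the graphs on $[n]$ with the
stated number of edges. Any $s$ given pairs are all edges of $H_n$ with
probability at most $(e(H_n)/\binom n2)^s\le n^{-s/2}$. We claim that every
graph $F$ on $[k]$ satisfies
\begin{equation}\label{eq:prob}
\Pr[F\in\cA_k]\le k^{2k+4-e(F)}.
\end{equation}
If $e(F)\le 2k+4$, the right side is at least $1$. Otherwise the exponent is
negative, and a union bound over $n\ge\max(9,k^2)$ and the injections
$[k]\to[n]$ gives
\[
\Pr[F\in\cA_k]\le\sum_n n^{k-e(F)/2}
=\sum_n \frac{(\sqrt n)^{2k+4-e(F)}}{n^2}
\le k^{2k+4-e(F)}.
\]
Summing \eqref{eq:prob} over all graphs $F$ on $[k]$, we get
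\[
\E|\cA_k|\le k^{2k+4}\sum_F k^{-e(F)}
=k^{2k+4}\Bigl(1+\frac1k\Bigr)^{\binom k2}\le 2^k k^{2k+4}.
\]
Thus $\sum_{k\ge1}|\cA_k|/(4^k k^{2k+4})$ has expectation at most
$\sum_{k\ge1}2^{-k}=1$. For some choice of the hosts this sum is at most $1$,
and then so is each of its terms.
\end{proof}

The second lemma is the counting argument of~\cite{HH22}, applied to the
spanning subgraphs of a fixed graph.

\begin{lemma}\label{lem:hard}
A graph $H$ on $[n]$ with $e(H)\ge nw+2$ has a set of at most $4^w$ spanning
subgraphs that are not all represented by any one $w$-bit decoder.
\end{lemma}

\begin{proof}
Let $t=4^w$. There are $2^t$ decoders, and each represents at most $2^{nw}$
graphs on $[n]$. So at most $2^{(1+nw)t}$ sequences of $t$ graphs on $[n]$ have
a common decoder. This is less than $2^{e(H)t}$, the number of sequences of $t$
spanning subgraphs of $H$.
\end{proof}

\section{Existence of counter-examples}

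Fix the hosts of Lemma~\ref{lem:hosts}, and let $w_n=\lfloor\sqrt n/3\rfloor$.
For $n\ge9$ we have
\begin{equation}\label{eq:room}
\frac1{\sqrt n}\binom n2-n\cdot\frac{\sqrt n}3=\frac{(n-3)\sqrt n}6\ge2,
\end{equation}
so $e(H_n)\ge nw_n+2$. Lemma~\ref{lem:hard} gives a set $\cM_n$ of at most
$4^{w_n}$ spanning subgraphs of $H_n$ with no common $w_n$-bit decoder. Let
$\cF$ be the hereditary family of all induced subgraphs of the graphs in
$\bigcup_{n\ge9}\cM_n$.

\begin{claim}\label{claim:speed}
The family $\cF$ has at most factorial speed.
\end{claim}

\begin{proof}
Each $F\in\cF_k$ is an induced subgraph of some $G\in\cM_n$. If $n\ge k^2$, then
$F\in\cA_k$, because $G$ is a subgraph of $H_n$. If $n<k^2$, then $F$ is
determined by $n$, by $G$, and by an injection $[k]\to[n]$. For these there are
at most $k^2$, $4^{k/3}$, and $k^{2k}$ choices, respectively. Hence
\[
|\cF_k|\le 4^k k^{2k+4}+4^{k/3}k^{2k+2}=2^{O(k\log k)}.\qedhere
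\]
\end{proof}

Since $\cM_n\subseteq\cF_n$, no $w_n$-bit decoder represents all of $\cF_n$.
Shorter codes fail as well, since they can be padded with zeros. Every implicit
representation of $\cF$ therefore has $w(n)\ge w_n+1>\sqrt n/3$ for all $n\ge9$.
This proves Theorem~\ref{thm:main}.

\section{Concluding remarks}

Hatami and Hatami asked whether the exponent $1/2$ can be increased, and
Alon~\cite{Alo22} asked whether $O(\sqrt n\log n)$ bits suffice for every
hereditary family of at most factorial speed. We do not settle either question.
However, the same proof with slightly denser hosts shows that the bound in
Alon's question would be best possible.

\begin{proposition}
Theorem~\ref{thm:main} remains true with $\sqrt n\ln n/3$ in place of
$\sqrt n/3$.
\end{proposition}

\begin{proof}
For $n\ge9$, let $p_n=\ln n/\sqrt n$. This sequence is decreasing, and
$p_n\le n^{-1/8}$ because $\ln n\le\frac8{3\mathrm e}n^{3/8}$. Give the random
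host $H_n$ exactly $\lfloor p_n\binom n2\rfloor$ edges, and let
$w_n=\lfloor\sqrt n\ln n/3\rfloor$. Multiplying \eqref{eq:room} by $\ln n$ shows
that $e(H_n)\ge nw_n+2$, so Lemma~\ref{lem:hard} still applies.

Fix $k\ge3$ and put $q=p_{k^2}=2\ln k/k$, so that $1/k\le q<1$. If a graph $F$
on $[k]$ has more than $8k+16$ edges, then $n^{k+2}\le p_n^{-8k-16}$ gives
\[
\Pr[F\in\cA_k]\le\sum_{n\ge k^2}n^k p_n^{e(F)}
\le\sum_{n\ge k^2}\frac{p_n^{e(F)-8k-16}}{n^2}\le q^{e(F)-8k-16}.
\]
For all other $F$ the final bound is at least $1$. Therefore
$\E|\cA_k|\le k^{8k+16}(1+q)^{\binom k2}\le k^{9k+16}$, and averaging as in
Lemma~\ref{lem:hosts} gives hosts with $|\cA_k|\le2^k k^{9k+16}$ for all
$k\ge3$. In Claim~\ref{claim:speed}, the case $n<k^2$ now has at most
$4^{(2/3)k\ln k}\le k^k$ choices of $G$. The speed is thus still at most
factorial, and the lower bound follows as before.
\end{proof}

Several ingredients of our proof come from earlier work. The comparison between
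collections of graphs and decoders, and the split of the subgraphs at about
$\sqrt n$ vertices, are due to Hatami and Hatami~\cite{HH22}. They trace their
use of sparse random graphs to~\cite{HHH23}. Counting the spanning subgraphs of
one graph is a standard source of lower bounds on code-length, used for example
in~\cite{Alo22}. Expected numbers of subgraphs also appear in~\cite{BDSZZ24a},
for random graphs of constant average degree; there the smallest subgraphs are
still treated by placing them in a fixed sparse class. Our contribution is to
put all the hard graphs of each size in a common host, so that the single
estimate~\eqref{eq:prob} replaces the structural part of the argument.

\begin{thebibliography}{BDSZZ24b}

\bibitem[Alo22]{Alo22}
N.~Alon.
Implicit representation of sparse hereditary families.
arXiv:2201.00328, 2022.

\bibitem[BDSZZ24a]{BDSZZ24a}
\'E.~Bonnet, J.~Duron, J.~Sylvester, V.~Zamaraev, and M.~Zhukovskii.
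Small but unwieldy: a lower bound on adjacency labels for small classes.
\emph{SIAM J. Comput.}, 53(5):1578--1601, 2024.

\bibitem[BDSZZ24b]{BDSZZ24b}
\'E.~Bonnet, J.~Duron, J.~Sylvester, V.~Zamaraev, and M.~Zhukovskii.
Tight bounds on adjacency labels for monotone graph classes.
In \emph{ICALP 2024}, LIPIcs 297, article 31, 2024.

\bibitem[HHH23]{HHH23}
L.~Hambardzumyan, H.~Hatami, and P.~Hatami.
Dimension-free bounds and structural results in communication complexity.
\emph{Israel J. Math.}, 253:555--616, 2023.

\bibitem[HH22]{HH22}
H.~Hatami and P.~Hatami.
The implicit graph conjecture is false.
In \emph{FOCS 2022}. arXiv:2111.13198.

\bibitem[KNR92]{KNR92}
S.~Kannan, M.~Naor, and S.~Rudich.
Implicit representation of graphs.
\emph{SIAM J. Discrete Math.}, 5(4):596--603, 1992.

\bibitem[Mul88]{Mul88}
J.~H. Muller.
\emph{Local structure in graph classes}.
PhD thesis, Georgia Institute of Technology, 1988.

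\bibitem[Spi03]{Spi03}
J.~P. Spinrad.
\emph{Efficient Graph Representations}.
Fields Institute Monographs 19, American Mathematical Society, 2003.

\bibitem[SZZ26]{SZZ26}
J.~Sylvester, V.~Zamaraev, and M.~Zhukovskii.
Small classes have linear neighbourhood complexity.
arXiv:2611.15299, 2026.

\end{thebibliography}

\end{document}
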